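\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\title{Sharp Quantitative Gromov Compactness in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}} (#2)}

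\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative Gromov compactness theorem for closed pseudoholomorphic curves of any genus in an almost complex manifold with bounded geometry. The number of $\delta$-neighborhoods needed to cover the moduli space is at most polynomial in $1/\delta$ and exponential in the energy, and a lower bound of the same form holds whenever the target contains a holomorphic sphere. In genus $0$ this replaces a doubly exponential bound of Swaminathan.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $(X,J)$ be an almost complex manifold of dimension $2k$ with a Riemannian metric $g$. We assume \emph{bounded geometry}: for some $\beta\ge1$, every $x\in X$ is the centre of a chart $z_x$ onto the unit ball of $\bC^k$ in which $J(0)=i$ and the matrices of $J$, $g$, $g^{-1}$ have $C^3$ norm at most $\beta$. No taming form is required. For a compact set $K\subset X$, Gromov's theorem \cite{gromov,hummel} asserts the compactness of the space
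\begin{align}
\Mbar_{\gamma,\ell}(X,J;K)^{\le A}
\end{align}
of stable $J$-holomorphic maps $u=[\Sigma,x_1,\ldots,x_\ell,f]$ of genus $\gamma$ with image in $K$ and energy $E(f)\le A$. For $\gamma=0$ and tame $J$, Swaminathan \cite{swa} bounded the number of neighborhoods of size $\delta$ needed to cover this space. In this article we estimate that number from above and below, for all $\gamma,\ell,A$ and $\delta$ simultaneously.

\subsection{Setup}

We first recall the notions used in \cite{swa}. Give $\bP^1$ the round metric of area $4\pi$. Let $\Sigma$ be a stable $n$-pointed curve of genus $0$. For each triple $T$ of marked points, let $\pi_T:\Sigma\to\bP^1$ be the stabilization with respect to $T$, normalized to send $T$ to $1,e^{2\pi i/3},e^{-2\pi i/3}$. These maps embed $\Sigma$ in $Z_n=(\bP^1)^{\binom n3}$. Products always carry the maximum of the distances on their factors.

\begin{definition}
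An \textbf{\emph{$m$-decoration}} $\varphi$ of a stable map $u$ is a choice of $m$ further numbered marked points which make the domain a stable curve. We write $u^\varphi$ for the resulting map. When $\gamma=0$, we use the distance of $Z_{\ell+m}$ on the domain and put
\begin{align}
\Lip_1(u^\varphi)=\sup_{0<\dist(p,q)\le1}\frac{\dist(f(p),f(q))}{\dist(p,q)}.
\end{align}
We let $\dist(u^\varphi,v^\psi)$ be the Hausdorff distance between the two graphs in $Z_{\ell+m}\times X$. The neighborhood $V_\delta(v;\psi)$ consists of all $u$ having an $m$-decoration $\varphi$ with $\dist(u^\varphi,v^\psi)\le\delta$.
\end{definition}

In \cite{swa}, lengths in $X$ are measured in units of a geometric constant $\lambda_0$. We take this unit to be $1$; the other convention is recovered by rescaling $g$. In higher genus there is no embedding by cross-ratios. We use instead a version of the usual description of Gromov convergence, in which all errors are tied to one parameter. The modulus of $(0,L)\times S^1$ is $L/2\pi$, where $S^1=\bR/2\pi\bZ$.

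\begin{definition}\label{close}
A \textbf{\emph{$\delta$-neck}} of $u=[\Sigma,x_1,\ldots,x_\ell,f]$ is an open set $N\subset\Sigma$ without marked points, together with a compact connected \textbf{\emph{core}} $B\subset N$, such that
\begin{enumerate}[(i)]
\item $N$ is an annulus, or a union of two discs meeting at a node which lies in $B$,
\item $N\setminus B$ consists of two annuli of modulus $\ge1/\delta$, called \textbf{\emph{buffers}}, and
\item $\diam f(N)\le\delta$.
\end{enumerate}
Stable maps $u,u'$ are \textbf{\emph{$\delta$-close}} if they have finite families of disjoint $\delta$-necks $(N_i,B_i)$ and $(N_i',B_i')$, whose cores contain all the nodes, and there is an $e^\delta$-quasiconformal homeomorphism
\begin{align}
h:\Sigma\setminus\textstyle\bigcup_iB_i\to\Sigma'\setminus\bigcup_iB_i'
\end{align}
with $h(x_j)=x_j'$, $h(N_i\setminus B_i)=N_i'\setminus B_i'$ and $\dist(f,f'\circ h)\le\delta$ everywhere. We let $N_{\gamma,\ell}(K,A,\delta)$ be the least size of a subset $I$ of $\Mbar_{\gamma,\ell}(X,J;K)^{\le A}$ such that every element of this space is $\delta$-close to an element of $I$.
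\end{definition}

\subsection{Main results}

Let $\nu(K,\delta)$ be the least size of a $\delta$-net in $K$, and put
\begin{align}
H_{\gamma,\ell}(\delta)=(2\gamma+\ell)!\cdot\delta^{-(6\gamma-6+2\ell)}.
\end{align}
The following two theorems are proved in \textsection\ref{last}.

\begin{theorem}\label{main}
There is a constant $c=c(k,\beta)$ such that the following hold for all $\gamma,\ell\ge0$, all $A>0$, all compact $K\subset X$ and all $0<\delta\le\frac12$.
\begin{enumerate}[\normalfont(i)]
\item We have
\begin{align}\label{upper}
N_{\gamma,\ell}(K,A,\delta)\le c^{\gamma+\ell+1}\,H_{\gamma,\ell}(\delta)\,\nu(K,\delta)\,\delta^{-cA}.
\end{align}
\item If $2\gamma-2+\ell>0$ and $\delta\le1/c$, then $N_{\gamma,\ell}(K,A,\delta)\ge c^{-(\gamma+\ell+1)}H_{\gamma,\ell}(\delta)\,\nu(K,\delta)$.
\item Suppose $K$ contains the image of a non-constant $J$-holomorphic sphere. There is $b>0$, depending only on this sphere and on $X$, such that for $A\ge1/b$ and $\delta\le b$ we have
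\begin{align}\label{lower}
N_{\gamma,\ell}(K,A,\delta)\ge c^{-(\gamma+\ell+1)}\,H_{\gamma,\ell}(\delta)\,\delta^{-bA}.
\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main0}
Let $\gamma=0$. The constants $c,b$ above and a constant $c_0=c_0(k,\beta)$ can be chosen so that the following hold with $m=\lfloor c_0A\rfloor$.
\begin{enumerate}[\normalfont(i)]
\item Every $u\in\Mbar_{0,\ell}(X,J;K)^{\le A}$ has an $m$-decoration $\varphi$ with $\Lip_1(u^\varphi)\le1$.
\item Let $u\mapsto\varphi_u$ be any assignment of $m$-decorations and let $0<\delta\le\frac12$. Then $\Mbar_{0,\ell}(X,J;K)^{\le A}$ is covered by at most
\begin{align}
N=c^{\ell+1}\,\ell!\;\nu(K,\delta)\,\delta^{-(2\ell-6)-cA}
\end{align}
of the neighborhoods $V_\delta(v;\varphi_v)$. Moreover, it has a subset $I$ with $|I|\le m!\,N$ such that every $u$ satisfies $\dist(u^{\varphi_u},v^{\varphi_v})\le\delta$ for some $v\in I$. Both assertions hold for any other value of $m$ if $N$ is multiplied by $(c/\delta)^{2m}$.
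\item Under the hypotheses of Theorem \ref{main}{\normalfont(iii)}, a cover by neighborhoods $V_\delta(v;\psi)$ with $\Lip_1(v^\psi)\le1$ has at least $c^{-(\ell+1)}\,\ell!\;\delta^{-(2\ell-6)-bA}$ members, whatever the sizes of the decorations $\psi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main0} should be compared with \cite[Theorem 1.3]{swa}. There, $m$ has order $\ell+A$, the Lipschitz constant $\Lambda$ is exponential in $\ell+A$, and the bound for $|I|$ has the form
\begin{align}
\bigl(1+O(\delta^{-2k}\nu(K,1))\bigr)^{(8\pi\Lambda^2\delta^{-2})^{\binom{m+\ell}3}}.
\end{align}
In our bound for $|I|$, the factor $m!$ only records the numbering of the added points. The order of $m$ is optimal, since a chain of $q$ spheres needs at least $q$ marked points to become a stable curve.
\end{remark}

\begin{remark}
For a fixed $K$ containing a holomorphic sphere, large $A$ and small $\delta$, Theorem \ref{main} gives
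\begin{align*}
\log N_{\gamma,\ell}(K,A,\delta)=\log(2\gamma+\ell)!+\bigl(6\gamma-6+2\ell+\Theta(A)\bigr)\log\tfrac1\delta+O(\gamma+\ell+1).
\end{align*}
We do not determine the best constant in $\Theta(A)$. No transversality is assumed.
\end{remark}

\begin{remark}
Groman \cite{groman} constructed thick-thin decompositions in every genus, with gradient bounds exponential in the energy. Fletcher, Kahn and Markovic \cite{fkm} showed that $\gamma^{2\gamma}e^{O(\gamma)}$ Teichm\"uller balls of a fixed radius are necessary and sufficient to cover the thick part of $\cM_\gamma$. We follow them in using triangulations and the Bers embedding, and we add punctures, the thin part and the dependence on the radius. Counting Dehn twists in a Teichm\"uller ball appears, for fixed genus, in \cite{em}. Puncturing a curve along a net and using the resulting hyperbolic metric goes back to Gromov \cite{gromov,hummel}, and we combine it with Brody's rescaling \cite{brody}. Bounding the number of small eigenvalues by the area, through the heat kernel, is a technique from the theory of minimal surfaces \cite{tysk,ct}. The principle that energy controls the number of parameters has an analogue for entire curves in \cite{tsukamoto}.
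\end{remark}

\begin{remark}
The upper bounds come from Theorem \ref{core}, which takes the place of the Arzel\`a--Ascoli argument of \cite{swa}. Once the domain is known to within $\delta$ and the map is known coarsely, the map is determined in an $L^2$ sense by $O(A)$ Fourier coefficients for the induced metric. Passing from $L^2$ to $C^0$ costs a factor which is independent of $\delta$. The lower bounds come from Weil--Petersson volumes and chains of spheres.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparation}

\subsection{Notation}\label{notation}

The letter $C$ denotes a constant $\ge1$ depending only on $k$ and $\beta$, whose value may change from line to line. A quantity is \emph{small} if it is at most $1/C$ for a suitable such constant. Bounded geometry gives $\nu(K,\delta/2)\le C\nu(K,\delta)$ for $\delta\le1$. We replace $g$ by its $J$-invariant part. This changes lengths and energies by bounded factors, which will be harmless, and it makes $J$-holomorphic maps conformal, with energy equal to area. In a holomorphic coordinate $s+it$ we write $|dF|^2=|F_s|^2+|F_t|^2$. We write $\osc_Q$ for the diameter of the image of $Q$.

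\medskip\noindent\emph{The target.} Fix a small $r>0$ such that each chart $z_x$ contains the ball of radius $100r$ about $x$ and has $|J-i|\le\frac1{20}$ there. Let $\{x_\alpha\}$ be a maximal $r$-separated subset of $X$, let $z_\alpha=z_{x_\alpha}$, and let $B_\alpha(a)$ be the ball of radius $ar$ about $x_\alpha$. Divide the $x_\alpha$ into at most $C$ classes, each $50r$-separated. For each class form the sum $\sum\theta_\alpha z_\alpha$, where $\theta_\alpha$ is a cutoff with bounded $C^2$ norm, equal to $1$ on $B_\alpha(10)$ and supported in $B_\alpha(20)$. These sums are the blocks of a map
\begin{align}
\Phi:X\to\bR^{n_0},\qquad n_0\le C.
\end{align}
It has $C^2$ norm at most $C$ in every chart, and on $B_\alpha(10)$ one of its blocks is $z_\alpha$. In particular, $|\Phi(x)-\Phi(x')|$ is comparable to $\dist(x,x')$ when the latter is at most $r$.

\medskip\noindent\emph{The domain.} The hyperbolic metric of a stable curve is the complete metric of curvature $-1$ on the complement of its special points (nodes and marked points). Let $S$ be a hyperbolic surface of area $2\pi\chi$. Its cusps and its primitive closed geodesics of length $\le\frac12$ have disjoint standard neighborhoods, foliated by horocycles or equidistant curves whose lengths increase outwards to at least $2$ \cite[Chapter 4]{buser}. Define the \emph{width} $\varrho(p)$ to be the length of the leaf through $p$ if $p$ lies on a leaf of length $\le1$, and to be $1$ otherwise. We use the following standard facts.
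\begin{itemize}
\item $|d\varrho|\le\varrho$, and $\varrho$ is comparable to the minimum of $1$ and the injectivity radius.
\item For $a\le\frac12$, the set $\{\varrho\le a\}$ has at most $3\chi$ components. Each is a cylinder of area $\le2a$, with metric $(\varrho/2\pi)^2(ds^2+dt^2)$ in flat coordinates.
\item The flat distance from $\{\varrho=a\}$ to $\{\varrho=2a\}$ is at least $\pi/a$.
\end{itemize}
The \emph{systole} of $S$ is the length of its shortest closed geodesic.

\subsection{\emph{A priori} estimates}

The next three lemmas are proved in Appendix \ref{appA}. None of their constants depends on the genus.

\begin{lemma}[Thin cylinders]\label{cyl}
Let $f:[-L,L]\times S^1\to X$ be $J$-holomorphic with $\|df\|_\infty\le a$ and $\|df\|_{L^2}\le a$, where $a$ is small. Then the image of $f$ has diameter $\le Ca$, and $|df(0,0)|\le Cae^{-L}$.
\end{lemma}

\begin{lemma}[The induced metric]\label{induced}
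Let $f:\Sigma\to X$ be a non-constant $J$-holomorphic map on a closed connected Riemann surface, and let $\mu$ be the area measure of $f^*g$.
\begin{enumerate}[\normalfont(i)]
\item Every ball of radius $a\le1$ for the path metric of $f^*g$ has measure at least $a^2/C$. In particular, $E(f)\ge1/C$.
\item For $\Lambda\ge1$ there is an orthogonal projection $\Pi$ of $L^2(\mu)$, of rank at most $C\Lambda E(f)$, such that every Lipschitz function $\phi$ satisfies
\begin{align}
\int\phi^2\,d\mu\le\|\Pi\phi\|^2_{L^2(\mu)}+\Lambda^{-1}\int|d\phi|^2.
\end{align}
\end{enumerate}
\end{lemma}

A smooth map $F$ from a Riemann surface to $X$ is \emph{$\delta$-almost holomorphic} if $|F_s+JF_t|\le\delta|dF|$ in holomorphic coordinates. A \emph{standard pair} $Q\subset Q^+$ is a pair biholomorphic either to $[2,L-2]\times S^1\subset[0,L]\times S^1$ for some $L\ge4$, or to two concentric closed discs with ratio of radii at most $\frac23$.

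\begin{lemma}[Difference of two maps]\label{diff}
Let $\delta$ be small, let $F,F'$ be $\delta$-almost holomorphic on the same surface with $\dist(F,F')\le r$ everywhere, and put $w=\Phi F-\Phi F'$.
\begin{enumerate}[\normalfont(i)]
\item For every compactly supported Lipschitz function $\psi$,
\begin{align}\label{cacc}
\int\psi^2|dw|^2\le C\int\Bigl(\psi^2(|w|^2+\delta^2)|dF|^2+|w|^2|d\psi|^2\Bigr).
\end{align}
\item For every standard pair with $\diam F(Q^+)\le r$,
\begin{align}\label{osc}
\osc_Qw\le C\|dw\|_{L^2(Q^+)}+C\bigl(\delta+\sup\nolimits_{Q^+}|w|\bigr)\|dF\|_{L^2(Q^+)}.
\end{align}
\end{enumerate}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of curves and Lipschitz holomorphic maps}\label{families}

In this section we fix $\gamma,\ell,m\ge0$ and put
\begin{align}
\chi=2\gamma-2+\ell+m,\qquad d=3\gamma-3+\ell+m.
\end{align}
We assume $\chi>0$. Our aim is to cover the space of maps which satisfy a gradient bound in the hyperbolic metric.

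\subsection{Curves}

Let $\cM$ be the moduli space of smooth curves of genus $\gamma$ with $\ell$ numbered and $m$ unnumbered punctures. We give it the Teichm\"uller distance, normalized as the logarithm of the least dilatation. The next two lemmas are proved in Appendix \ref{appC}.

\begin{lemma}\label{curves-upper}
For small $\delta$, the locus in $\cM$ of systole $\ge\delta^2$ is a union of at most $C^\chi(2\gamma+\ell)!\,\delta^{-2d}$ sets of diameter $\le2\delta$.
\end{lemma}

\begin{lemma}\label{curves-lower}
For $m=0$ and small $\delta$, the locus in $\cM$ of systole $\ge\frac12$ contains a $\delta$-separated set with at least $C^{-\chi}(2\gamma+\ell)!\,\delta^{-2d}$ elements.
\end{lemma}

\subsection{Holomorphic maps}

If $u,u'$ are $\delta$-close, the data of Definition \ref{close} give a relation
\begin{align}\label{relation}
R=\operatorname{graph}(h)\cup\textstyle\bigcup_i(B_i\times B_i')\subset\Sigma\times\Sigma'.
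\end{align}
It is closed, its fibres over both factors are non-empty and connected, and $\dist(f(p),f'(p'))\le3\delta$ on it. In particular, it carries compact connected sets to compact connected sets. The following lemma, proved in Appendix \ref{appB}, compares closeness with the other distances in use.

\begin{lemma}\label{compare}
Let $u,u'$ be $\delta$-close, with $\delta$ small.
\begin{enumerate}[\normalfont(i)]
\item Suppose the stabilization of the pointed domain of $u$ exists, is smooth and has systole $\ge\frac12$. Then that of $u'$ is smooth, and the two are at Teichm\"uller distance $\le C\delta$.
\item Suppose both domains are stable $n$-pointed curves of genus $0$. Then the graphs of $u$ and $u'$ in $Z_n\times X$ are at Hausdorff distance $\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $\cU\subset\Mbar_{\gamma,\ell+m}(X,J;K)^{\le A}$ consist of the maps whose domain is stable and which satisfy $|df|\le1$ in its hyperbolic metric.

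Let $u\in\cU$, let $\varrho_u$ be the width on its domain $\Sigma$, and let $\delta$ be small. Delete the part $\{\varrho_u<\delta^2\}$ of each collar. Also delete each node, together with the parts $\{\varrho_u<\delta^2\}$ of its two cusps. Each deletion leaves two boundary circles, which we glue by an isometry so as to obtain an oriented surface. The flat coordinates make the result a smooth pointed curve $S_u$ of genus $\gamma$, the \textbf{\emph{truncation}} of $\Sigma$. The glued circles are its \textbf{\emph{seams}}. The function $\varrho_u$ descends to $S_u$, and $f$ is defined away from the seams.
\end{definition}

\begin{lemma}\label{trunc}
Give $S_u$ its own hyperbolic metric, with width $\varrho$.
\begin{enumerate}[\normalfont(i)]
\item We have $|df|\le1$ away from the seams, and the systole of $S_u$ is at least $\delta^2/C$.
\item The seams are essential, non-peripheral, pairwise non-homotopic, and of length $\le C\delta^2$.
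\item Let $a\ge\delta^2$ be small and let $N$ be a connected subset of $\{\varrho\le a\}$. Let $\widehat N\subset\Sigma$ be obtained from $N$ by restoring what was deleted at any seam meeting $N$. Then $\diam f(\widehat N)\le C\sqrt a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperbolic metric of $\Sigma$ descends to a continuous conformal metric $g_u$ on $S_u$. Near a seam $\{s=0\}$ its density has the form $\max\{\lambda(s),\lambda(-s)\}$, where $\lambda$ is a decreasing density of curvature $-1$. Thus $g_u$ is ultrahyperbolic, and by Ahlfors' lemma \cite[Chapter 1]{ahlfors-ci} it is at most the hyperbolic metric of $S_u$. This gives the gradient bound.

We claim that $\varrho_u\le C\varrho$. If $\varrho(p)$ is small, an essential loop through $p$ has $g_u$-length at most $\varrho(p)$. If the loop misses the seams, it is essential in the punctured curve $\Sigma$, so $\varrho_u(p)\le C\varrho(p)$. If it meets a seam, it stays in the cylinder $\{\varrho_u<\frac12\}$ around that seam and winds around it. Its length is then at least the minimum of $\varrho_u$ along it, which is at least $\varrho_u(p)/2$. This proves the claim.

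A closed geodesic shorter than $\delta^2/C$ would therefore lie in $\{\varrho_u<\delta^2\}\subset S_u$. This is impossible, since that set is a union of punctured discs. In (iii), the claim places $\widehat N$ in the part $\{\varrho_u\le Ca\}$ of one collar, one cusp, or two cusps joined at a node. There $\|df\|_{L^2}\le C\sqrt a$, and $|df|\le Ca$ in flat coordinates, so Lemma \ref{cyl} applies.

The topological assertions of (ii) hold because every component of the complement of the seams has negative Euler characteristic. Each seam is the central circle of an embedded flat cylinder of length $2\pi/\delta^2$, so the Schwarz lemma bounds its length.
\end{proof}

\subsection{Effective compactness}

\begin{theorem}\label{core}
Let $0<\delta\le\frac12$. One can partition $\cU$ into at most
\begin{align}\label{core-bound}
C^\chi\,(2\gamma+\ell)!\;\nu(K,\delta)\,\delta^{-2d-CA}
\end{align}
classes, and renumber the last $m$ marked points of each element, so that any two renumbered maps from the same class are $\delta$-close.
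\end{theorem}

\begin{proof}
Dividing $\delta$ by a constant only changes $C$ in \eqref{core-bound}. It is therefore enough to treat small $\delta$ and to obtain $C\delta$-closeness. We use a parameter $\eta>0$, which will be fixed small in terms of $k,\beta$, and we assume $\delta$ is small in terms of $\eta$. In this proof $C$ is independent of $\eta$, while $C_\eta$ may depend on it. We refine the partition several times.

\step1{A common domain}
By Lemmas \ref{curves-upper} and \ref{trunc}(i), we can partition $\cU$ into at most $C^\chi(2\gamma+\ell)!\,\delta^{-2d}$ classes, in each of which the curves $S_u$ lie within $2\delta$ of a fixed $S\in\cM$. Fix a class. By the Douady--Earle theorem (fact (Q3) of Appendix \ref{appB}), there are $e^{C\delta}$-quasiconformal, $C$-bi-Lipschitz diffeomorphisms $h_u:S\to S_u$. We number the punctures of $S$ and transport the numbering by $h_u$.

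From now on $\varrho$ is the width on $S$, and seams are pulled back to $S$. The maps $h_u$ change widths by bounded factors. By Lemma \ref{trunc}, there is $\tau=C\delta^2$ such that all seams lie in $\{\varrho<\tau\}$. Away from its seams, the map $F_u=f\circ h_u$ is $C\delta$-almost holomorphic and satisfies $|dF_u|\le C$. Moreover, for small $a\ge\tau$,
\begin{align}\label{thin}
\osc F_u\le C\sqrt a\quad\text{on each component of }\{\varrho\le a\}.
\end{align}
Suprema and oscillations are always taken away from the seams.

\step2{Cells}
Cover $S$ by closed \emph{cells} $Q$ of three types.
\begin{enumerate}[(a)]
\item The components of $\{\varrho\le4\tau\}$.
\item The components of $\{4\tau\le\varrho\le\eta\}$. For these, $Q^+$ is obtained by extending $Q$ by flat length $2$ at both ends.
\item The discs of radius $\eta/C_1$ about the points of a maximal $(\eta/C_1)$-separated subset of $\{\varrho\ge\eta\}$. For these, $Q^+$ is the concentric disc of twice the radius. Here $C_1\ge2$ is an absolute constant which makes $Q^+$ embedded.
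\end{enumerate}
There are at most $C_\eta\chi$ cells. The pairs $Q\subset Q^+$ are standard and lie in $\{\varrho\ge2\tau\}$. Each cell meets at most $C$ other cells and at most $C$ of the sets $Q^+$. For discs meeting discs this is an area comparison, and an enlarged disc which meets a cell of type (b) is centred within $\eta$ of a boundary circle of length $\eta$.

By \eqref{thin} and the gradient bound, $F_u$ has oscillation $\le C\sqrt\eta$ on every $Q$ and every $Q^+$, and oscillation $\le C\delta$ on cells of type (a). Also $\|dF_u\|_{L^2(Q^+)}\le C\sqrt\eta$. Choose points $p_Q\in Q$ with $\varrho(p_Q)\ge4\tau$. Since $S$ is connected, so is the intersection graph of the cells. Choose a spanning tree of this graph and a root $Q_0$.

\step3{Coarse position of the map}
Record a point of a $\delta$-net of $K$ within $\delta$ of $F_u(p_{Q_0})$. Also round every $F_u(p_Q)$ to a nearest point of a fixed maximal $\sqrt\eta$-separated subset of $X$. The values at adjacent cells differ by at most $C\sqrt\eta$. Proceeding along the tree, there are thus at most $C$ possibilities at each cell. This divides our class into at most $\nu(K,\delta)C_\eta^\chi$ classes, within each of which
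\begin{align}\label{coarse}
\sup\dist(F_u,F_{u'})\le C\sqrt\eta,\qquad\dist(F_u(p_{Q_0}),F_{u'}(p_{Q_0}))\le2\delta.
\end{align}
For small $\eta$, Lemma \ref{diff} applies to any two maps in such a class.

\step4{An $L^2$ estimate}
Fix one of these classes and an element $u_0$ of it, and write $F_0=F_{u_0}$. Let $F,F'$ come from any two elements of the class, and put $w=\Phi F-\Phi F'$. Let $\psi_0$ be the function of $\varrho$ which is $0$ for $\varrho\le\tau$, is $1$ for $\varrho\ge2\tau$, and is linear in between. Then $\int|d\psi_0|^2\le C\delta^2\chi$. Put $\phi=\psi_0w$ and
\begin{align}
\mathcal D=\int|d\phi|^2,\qquad\mathcal I=\int|\phi|^2|dF|^2,\qquad\mathcal I_0=\int|\phi|^2|dF_0|^2.
\end{align}
Estimate \eqref{cacc} for the pair $(F,F')$ with $\psi=\psi_0$ gives $\mathcal D\le C\mathcal I+C\delta^2\chi$.

Next apply \eqref{cacc} to the pair $(F_0,F)$ with $\psi=|\phi|$. Using \eqref{coarse} and $|dF|\le C|dF_0|+C|d(\Phi F_0-\Phi F)|$, we get $\mathcal I\le C\mathcal I_0+C\eta\mathcal D$. For small $\eta$ the two inequalities yield
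\begin{align}\label{DI}
\mathcal D+\mathcal I\le C\mathcal I_0+C\delta^2\chi.
\end{align}

A function supported in $\{\varrho\ge\tau\}$ can be transported by $h_{u_0}$ to the normalization of the domain of $u_0$ and extended by zero. This changes Dirichlet integrals by a bounded factor, and $|dF_0|^2$ becomes comparable to the area measure of $u_0$. Apply Lemma \ref{induced}(ii) to each coordinate of $\phi$ on each non-constant component. We obtain a linear map $\Pi$, depending only on $u_0$ and $\Lambda$, to a Euclidean space of dimension $\le C\Lambda A$, such that
\begin{align}
\mathcal I_0\le C|\Pi\phi|^2+C\Lambda^{-1}\mathcal D.
\end{align}
Fix $\Lambda\le C$ so large that the last term is absorbed in \eqref{DI}.

Since $\Phi$ is bounded and $u_0$ has area $\le C\chi$, the vectors $\Pi(\psi_0\Phi F_u)$ lie in a ball of radius $C\sqrt\chi$. Partition this ball into at most $(C/\delta)^{CA}$ sets of diameter $\le\delta\sqrt\chi$, and divide the class accordingly. Within each new class, every difference $w$ satisfies
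\begin{align}\label{L2}
\int_{\{\varrho\ge2\tau\}}\bigl(|dw|^2+|w|^2|dF|^2\bigr)\le C\delta^2\chi.
\end{align}

\step5{Two consequences of the oscillation estimate}
We claim that these differences satisfy
\begin{align}
\sum_Q\osc_Qw&\le C_\eta\,\delta\chi,\label{l1}\\
\sup|w|&\le2\max_Q|w(p_Q)|+C\delta.\label{sample}
\end{align}
Cells of type (a) have $\osc_Qw\le C\delta$. For the other cells, the connectedness of $Q^+$ gives
\begin{align}
\sup_{Q^+}|w|\le\inf_{Q^+}|w|+\sum_{Q'\cap Q^+\ne\varnothing}\osc_{Q'}w.
\end{align}
Inserting this in \eqref{osc}, we find
\begin{align*}
\osc_Qw\le C\|dw\|_{L^2(Q^+)}+C\bigl\||w|\,dF\bigr\|_{L^2(Q^+)}+C\delta+C\sqrt\eta\sum_{Q'\cap Q^+\ne\varnothing}\osc_{Q'}w.
\end{align*}
Sum over $Q$. Each $Q'$ occurs at most $C$ times, so the last term is absorbed for small $\eta$. The Cauchy--Schwarz inequality and \eqref{L2} now give \eqref{l1}.

For \eqref{sample}, note that each $Q^+$ has a cutoff $\psi$, equal to $1$ on $Q^+$ and supported in $\{\varrho\ge\tau\}$, with $\int(\psi^2+|d\psi|^2)\le C/\log(1/\eta)$. For type (b), multiply $\psi_0$ on the relevant cylinder by a function of $\varrho$ which decreases linearly from $1$ at $2\eta$ to $0$ at $4\eta$. For type (c), use a logarithmic cutoff between the distances $\eta$ and $\sqrt\eta$ from the centre. By \eqref{cacc} and \eqref{osc},
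\begin{align}
\osc_Qw\le\frac{C(\sup|w|+\delta)}{\sqrt{\log(1/\eta)}}\le\tfrac12(\sup|w|+\delta)
\end{align}
for small $\eta$. This proves \eqref{sample}. We now fix $\eta$.

\step6{Completion of the proof}
Fix an element $u_1$ of one of the classes from Step 4. For each $u$ in that class, round the vectors $\delta^{-1}(\Phi F_u-\Phi F_{u_1})(p_Q)$ to $\bZ^{n_0}$. By \eqref{coarse}, the rounded vector at the root is bounded. By \eqref{l1}, the differences along the edges of the tree have total $\ell^1$ norm at most $C_\eta\chi$. There are at most $2^{2n+M}$ vectors in $\bZ^n$ of $\ell^1$ norm $\le M$. Hence there are at most $C_\eta^\chi$ possible roundings, and we divide the class according to them. By \eqref{sample}, any two elements of a final class satisfy $\sup\dist(F_u,F_{u'})\le C\delta$. The total number of classes is bounded by \eqref{core-bound}.

It remains to exhibit the necks. In each collar of $S$ whose geodesic has length $\le\tau$, take $N=\{\varrho<2\tau\}$ and $B=\{\varrho\le\tau\}$. The two components of $N\setminus B$ have modulus at least $1/(2\tau)$. By Lemma \ref{trunc}(ii), every seam of $u$ is an essential circle in the interior of one of the sets $B$, and each $B$ contains at most one. Transport $N$ and $B$ by $h_u$ and restore the deleted parts. By Lemma \ref{trunc}(iii), we obtain $C\delta$-necks of $u$ whose cores contain all the nodes. Do the same for $u'$. The map $h=h_{u'}\circ h_u^{-1}$, extended over the marked points, shows that $u$ and $u'$ are $C\delta$-close.
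\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decorations with uniform gradient bounds}

We now show that every stable map enters a family $\cU$ after $O(A)$ points are added.

\subsection{Gradient bound in the hyperbolic metric}

\begin{proposition}\label{decorate}
Let $0<\varepsilon\le1$ and $m\ge\lfloor C\varepsilon^{-2}A\rfloor$. Every stable map of energy $\le A$, of any genus and with any number of marked points, has an $m$-decoration for which $|df|\le\varepsilon$ in the hyperbolic metric.
\end{proposition}

\begin{proof}
Let $a=\varepsilon/C_2$, with $C_2$ to be chosen. On the normalization of each non-constant component, take a maximal $a$-separated set for the path metric of $f^*g$. Mark those of its points which are not already special, and three further points. By Lemma \ref{induced}(i), this uses at most $Ca^{-2}A$ points in all. The domain is now stable, since constant components were stable to begin with. Any remaining points can be placed arbitrarily, because puncturing increases the hyperbolic metric.

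Suppose $|df(p)|>\varepsilon$ at some point. Let $\pi$ be a universal covering of the punctured component by the unit disc, with $\pi(0)=p$, and put $G=f\circ\pi$. Then $|dG(0)|>2\varepsilon$ in the Euclidean metric. Let $z_0$ maximize $(\frac12-|z|)|dG(z)|$ on $\{|z|\le\frac12\}$, and put $\rho=\frac12-|z_0|$ and $D=|dG(z_0)|$. Then $\rho D>\varepsilon$, and $|dG|\le2D$ on $\{|z-z_0|\le\rho/2\}$. Thus
\begin{align}
\widetilde G(\zeta)=G\bigl(z_0+\varepsilon\zeta/(2D)\bigr),\qquad|\zeta|\le1,
\end{align}
satisfies $|d\widetilde G|\le\varepsilon$ and $|d\widetilde G(0)|=\varepsilon/2$. Interior elliptic regularity gives $|\nabla d\widetilde G|\le C\varepsilon$ for $|\zeta|\le\frac12$ (see \cite[Lemma 2.1]{swa}). Hence $|d\widetilde G|\ge\varepsilon/4$ for $|\zeta|\le1/C$.

Consequently, every path from $z_0$ which leaves all compact subsets of the unit disc has $G^*g$-length at least $\varepsilon/C$, with $C$ independent of $C_2$. But $\pi(z_0)$ is joined to a puncture by a path of $f^*g$-length $\le2a$, and the lift of this path leaves all compact sets. This is a contradiction when $C_2$ is large.
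\end{proof}

\subsection{Lipschitz bound in the cross-ratio metric}

Let $\Sigma\subset Z_n$ be a stable curve of genus $0$. Each $\pi_T$ is constant on one of the two sides of any node. Therefore
\begin{align}\label{node}
\dist(p,o)\le\dist(p,q)\quad\text{if the node $o$ separates $p$ from $q$.}
\end{align}
Also, for any three special points on one component, some $\pi_T$ maps that component isomorphically to $\bP^1$ and sends these points to the cube roots of unity.

\begin{proposition}\label{cross}
Let $f:\Sigma\to X$ be $J$-holomorphic with $|df|\le\varepsilon$ in the hyperbolic metric, where $\varepsilon$ is small. Then $\dist(f(p),f(q))\le C\varepsilon\dist(p,q)$ whenever $\dist(p,q)\le1$ in $Z_n$.
\end{proposition}

\begin{proof}
If two nodes separate $p$ from $q$, then some $\pi_T$ sends $p$ and $q$ to distinct cube roots of unity, which are at distance $2\pi/3>1$. So at most one node separates them. By \eqref{node}, we may assume that $p\ne q$ lie on one component. Let $Y$ be its set of special points.

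\step1{Two clusters}
Let $\xi$ be an affine coordinate on the component with $\infty\notin Y$. Suppose $Y=Y_1\cup Y_2$, where each $Y_i$ has diameter $\le\rho$ in this coordinate. We claim that
\begin{align}\label{two}
|df(\infty)|\le C\varepsilon\rho\quad\text{in the coordinate }1/\xi.
\end{align}
If $\diam Y\le102\rho$, this follows from the Schwarz lemma on the exterior of a disc containing $Y$. Otherwise choose $a_i\in Y_i$, so that $|a_1-a_2|>100\rho$, and put $e^{s+it}=(\xi-a_1)/(\xi-a_2)$. The cylinder $|s|<L=\log(|a_1-a_2|/2\rho)$ misses $Y$. The Schwarz lemma gives $|df|\le C\varepsilon/(L-|s|)$ on it. Lemma \ref{cyl}, applied on $|s|\le L-1$, then gives $|df(0,0)|\le C\varepsilon e^{-L}$. Since $s+it=(a_2-a_1)/\xi+O(\xi^{-2})$ near $\infty$, this is \eqref{two}.

\step2{Position of the special points}
Put $\sigma=\dist(p,q)\le1$. Choose a coordinate $y$ with $y(p)=0$ and $y(q)=\infty$, and give $\bC^*$ the flat metric $|dy/y|$. We claim that among any three points of $Y$, two lie in $\bC^*$ at flat distance less than $2\sigma$.

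Compose the corresponding $\pi_T$ with a rotation to get a coordinate $z$ in which $p,q$ are $a,-a$, where $0<a\le\tan(\sigma/4)$. At least two of the three points are at spherical distance $\ge\pi/3$ from $z=0$, so they satisfy $|z|\ge1/\sqrt3$. The coordinate $y$ is a constant multiple of $(1-a/z)/(1+a/z)$. Hence the flat distance between these two points is at most
\begin{align}
4\operatorname{artanh}\bigl(\sqrt3\tan(\sigma/4)\bigr)\le1.91\,\sigma.
\end{align}
The inequality holds at $\sigma=0$ and $\sigma=1$, and so in between by convexity. This proves the claim.

It follows that $Y$ is a union of at most two groups, each of which is $\{p\}$, is $\{q\}$, or lies within flat distance $2\sigma$ of a point $a_i\in\bC^*$. Moreover, since $2\pi/3-2/25>2$, one of the three rays of arguments $0,\pm2\pi/3$ makes an angle of at least $1/25$ with every point of $Y\cap\bC^*$.

\step3{Integration along the ray}
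For $y$ on this ray, use the coordinate $\xi(y')=y/(y'-y)$. Its reciprocal $y'/y-1$ has unit derivative at $y$ in the flat metric. For $y',y''$ in the group near $a_i$, the angle condition gives
\begin{align}
|\xi(y')-\xi(y'')|=\frac{|y|\,|y'-y''|}{|y'-y|\,|y''-y|}\le\frac{C\sigma|y|\,|a_i|}{(|y|+|a_i|)^2}.
\end{align}
By \eqref{two}, the flat norm of $df(y)$ is at most $C\varepsilon\sigma\sum_i|y||a_i|(|y|+|a_i|)^{-2}$. Each of the at most two summands has integral $1$ against $d|y|/|y|$. So the image of the ray has length $\le C\varepsilon\sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{last}

\subsection{Proof of the upper bounds}

Theorem \ref{main0}(i) follows from Propositions \ref{decorate} and \ref{cross}, with $\varepsilon$ a sufficiently small constant. This fixes $c_0$.

For Theorem \ref{main}(i), decorate every map by $m=\lfloor c_0A\rfloor$ points using Proposition \ref{decorate}, and apply Theorem \ref{core}. (If the moduli space is non-empty, then $\chi>0$.) Forgetting the added points preserves $\delta$-closeness. Choose one map from each class. Since $C^m\delta^{-2m}\le\delta^{-CA}$, the bound \eqref{core-bound} gives \eqref{upper}.

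For Theorem \ref{main0}(ii), let $m$ be arbitrary. Add $m'=\lfloor c_0A\rfloor$ more points to each $u^{\varphi_u}$ by Proposition \ref{decorate}, and apply Theorem \ref{core} with $m+m'$ in place of $m$. Divide each class into at most $2^{m+m'}$ parts, according to which of the renumbered points come from $\varphi_u$. Then forget the other $m'$ points. Each $u$ now carries the decoration $\varphi_u$, renumbered by a permutation $\sigma_u$. By Lemma \ref{compare}(ii), any two of these decorated maps in the same part are at distance $\le C\delta$.

Renumbering acts on $Z_{\ell+m}$ by isometries, because every permutation of the cube roots of unity is induced by a rotation. Hence $u\in V_{C\delta}(v;\varphi_v)$ whenever $u,v$ lie in the same part. If also $\sigma_u=\sigma_v$, then $\dist(u^{\varphi_u},v^{\varphi_v})\le C\delta$. There are $m!$ possible permutations. Replacing $\delta$ by $\delta/C$ gives all the assertions of (ii).

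\subsection{Proof of the lower bounds}

We treat the two theorems together. A \emph{neighborhood} means the set of maps $\delta$-close to some $v$ in the case of Theorem \ref{main}, and a set $V_\delta(v;\psi)$ with $\Lip_1(v^\psi)\le1$ in the case of Theorem \ref{main0}.

\step1{Base curves}
Suppose $2\gamma-2+\ell>0$. We find a set $\mathcal S$ of at least $C^{-(\gamma+\ell+1)}H_{\gamma,\ell}(\delta)$ smooth $\ell$-pointed curves such that no neighborhood contains two maps whose stabilized domains are distinct elements of $\mathcal S$.

For Theorem \ref{main}, this follows from Lemma \ref{compare}(i) and Lemma \ref{curves-lower}, applied with a large multiple of $\delta$. Two constant maps in one neighborhood have values within $6\delta$. Taking constant maps on the curves of $\mathcal S$, with values in a maximal $7\delta$-separated subset of $K$, proves Theorem \ref{main}(ii).

For Theorem \ref{main0}, put $x_1=0$, $x_2=\infty$ and $x_3=1$. Order the indices $3,\ldots,\ell$ in any way beginning with $3$. Whenever $j$ immediately follows $i$, choose $x_j/x_i$ in a fixed maximal $C_3\delta$-separated subset of $\{|\zeta-10|\le1\}$. This gives at least $(\ell-3)!\,(CC_3\delta)^{-(2\ell-6)}$ curves.

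Suppose two of these curves are the stabilized domains of maps in one neighborhood. Projecting $Z_{\ell+m}$ to $Z_\ell$ shows that they are at Hausdorff distance $\le2\delta$ in $Z_\ell$. Up to a fixed M\"obius map, the coordinate of $Z_\ell$ indexed by $(1,2,i)$ is $z/x_i$. Let $j$ follow $i$ for the first curve, and compare its point $x_j$ with a nearby point $z'$ of the second curve. We get $z'/x_j'=1+O(\delta)$ and $z'/x_i'=x_j/x_i+O(\delta)$, so that $x_j'/x_i'=x_j/x_i+O(\delta)$. Unless $j$ also follows $i$ for the second curve, $|x_j'/x_i'|$ is at least $81$ or at most $1/9$. So the two orders agree, and for large $C_3$ the ratios agree too.

\step2{Chains of spheres}
Let $f_*:\bP^1\to K$ be a non-constant $J$-holomorphic sphere. We may take it to be simple, so that it has a point $z_0$ with $df_*(z_0)\ne0$ and $f_*^{-1}(f_*(z_0))=\{z_0\}$ \cite[Proposition 2.5.1]{ms}. There are then a disc $U$ about $z_0$ and $b_0>0$ such that
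\begin{align}\label{inj}
\dist(f_*(y),f_*(z))\ge b_0\dist(y,z)\qquad(y\in U,\ z\in\bP^1).
\end{align}
Choose a $(36\delta/b_0)$-separated set $Y\subset U$ with $|Y|\ge b_1\delta^{-2}$, where $b_1>0$ depends only on $U$ and $b_0$. The closed discs $D_y$ of radius $12\delta/b_0$ about the points $y\in Y$ are disjoint.

Put $q=\lfloor A/E(f_*)\rfloor$ and assume $q\ge12$. A \emph{word} is a sequence $(y_0,\ldots,y_{q-1})$ in $Y$ whose consecutive letters are distinct. Given a word, take $q$ copies of $f_*$, and for $1\le i<q$ join the $i$th copy to the next by a node $o_i$ at the point $y_i$ of both. Attach the point $y_0$ of the first copy to an unmarked point of a base curve from $\mathcal S$, which is mapped constantly to $f_*(y_0)$. The result lies in $\Mbar_{\gamma,\ell}(X,J;K)^{\le A}$.

If $2\gamma-2+\ell\le0$, then $H_{\gamma,\ell}(\delta)\le2$ and we do not need $\mathcal S$. For $(\gamma,\ell)=(0,2)$ or $(1,0)$, use one fixed base curve. For $(0,0)$ or $(0,1)$, omit the base curve, and put the marked point, if there is one, at $y_0$.

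\step3{Following a path}
Let $u,u'$ be two of these maps, lying in one neighborhood. Call a subset of $\Sigma'$ \emph{convex} if it contains every node which separates two of its points. A union of two intersecting convex sets is convex.

We claim that there are $p,\tilde p\in\Sigma$ with the following property. For every path $\sigma$ from $p$ to $\tilde p$, there are times $t_0\le\cdots\le t_M$ and convex sets $G_0,\ldots,G_M\subset\Sigma'$ such that
\begin{align}\label{follow}
o_1'\in G_0,\qquad o_{q-1}'\in G_M,\qquad G_j\cap G_{j+1}\ne\varnothing,\qquad\sup_{G_j}\dist\bigl(f',f(\sigma(t_j))\bigr)\le12\delta.
\end{align}

For Theorem \ref{main}, compose the two relations \eqref{relation} through $v$. Take $p,\tilde p$ related to $o_1',o_{q-1}'$. Cut $\sigma$ into closed arcs on which $f$ has oscillation $\le\delta$, and let the $G_j$ be their images under the composite relation. These sets are connected, hence convex, and \eqref{follow} holds.

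For Theorem \ref{main0}, there are decorations for which the graphs of $u$ and $u'$ both lie within $\delta$ of that of $v^\psi$. Since $\Lip_1(v^\psi)\le1$, points of $\Sigma'$ at distance $\le5\delta$ have $f'$-values within $9\delta$. Choose $p,\tilde p$ whose graph points lie within $2\delta$ of those of $o_1',o_{q-1}'$. Choose times running from the start of $\sigma$ to its end with $\dist(\sigma(t_j),\sigma(t_{j+1}))\le\delta$. Choose $p_j'\in\Sigma'$ whose graph point lies within $2\delta$ of that of $\sigma(t_j)$, with $p_0'=o_1'$ and $p_M'=o_{q-1}'$. Let $G_j$ be the closed $5\delta$-ball about $p_j'$ in $\Sigma'$. It contains $p_{j+1}'$ and is convex by \eqref{node}. This proves the claim.

By \eqref{follow} and the convexity of $G_0\cup\cdots\cup G_j$, each of $o_1',\ldots,o_{q-1}'$ lies in some $G_j$, and the least such $j$ is non-decreasing along the chain. Thus $f\circ\sigma$ passes within $12\delta$ of $f_*(y_1'),\ldots,f_*(y_{q-1}')$, in this order.

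\step4{Counting words}
Choose $\sigma$ to cross each node at most once and, on each copy of $f_*$, to meet $\bigcup_yD_y$ only in an initial and a final segment. By \eqref{inj}, a point of such a copy is mapped within $12\delta$ of $f_*(y)$ only if it lies in $D_y$. Hence the letters $y$ for which $f\circ\sigma$ comes within $12\delta$ of $f_*(y)$ are, in order, those of the nodes crossed, with at most one more letter at each end.

By Step 3, $(y_2',\ldots,y_{q-2}')$ is therefore a subsequence of the word of $u$ or of its reverse. So one neighborhood accounts for at most $2^{q+1}|Y|^3$ words, and by Step 1 for at most one base curve. There are at least $(|Y|/2)^q$ words. Since $q-3\ge3q/4$, we have
\begin{align}
\frac{(|Y|/2)^q}{2^{q+1}|Y|^3}\ge\bigl(\tfrac18b_1^{3/4}\delta^{-3/2}\bigr)^q\ge\delta^{-q}
\end{align}
once $\delta$ is small in terms of $b_1$. Multiplying by the number of base curves and using $q\ge A/(2E(f_*))$ proves Theorems \ref{main}(iii) and \ref{main0}(iii).\qed

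%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of the \emph{a priori} estimates}\label{appA}

Let $\omega_0$ be the standard symplectic form on $\bC^n$. Every map $W$ to $\bC^n$ satisfies
\begin{align}\label{identity}
|dW|^2=|W_s+iW_t|^2+2\omega_0(W_s,W_t).
\end{align}
The symplectic area enclosed by a loop $\sigma:S^1\to\bC^n$ is, in absolute value, at most $\frac1{4\pi}\operatorname{length}(\sigma)^2\le\frac12\int|\dot\sigma|^2$ \cite[\textsection4.4]{ms}.

\begin{lemma}\label{morrey}
Let $Q\subset Q^+$ be a standard pair, and let $W:Q^+\to\bC^n$ be smooth with $|W_s+iW_t|\le\frac12|dW|$. Then $\osc_QW\le C\|dW\|_{L^2(Q^+)}$.
\end{lemma}

\begin{proof}
By \eqref{identity}, $|dW|^2\le4\omega_0(W_s,W_t)$. Let $e(\rho)$ be the integral of $|dW|^2$ over a flat disc of radius $\rho$ in $Q^+$. Stokes' theorem gives $e(\rho)\le2\rho e'(\rho)$, so $\rho^{-1/2}e(\rho)$ is non-decreasing. Morrey's Dirichlet growth lemma now proves the assertion for discs. For cylinders, it bounds the oscillation on any piece $[a,a']\times S^1\subset Q$ with $a'-a\le1$ by $C\|dW\|_{L^2([a-2,a'+2]\times S^1)}$.

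Now let $e(a)$ be the integral of $|dW|^2$ over $[a,L-a]\times S^1$. Stokes' theorem gives $e(a)\le-2e'(a)$, so $e(a)\le e(0)\exp(-a/2)$. The oscillations on the unit pieces are thus bounded by two geometric series.
\end{proof}

\subsection{Thin cylinders (proof of Lemma \ref{cyl})}

Suppose the image of $[-L,s]\times S^1$ has diameter $\le r$. It then lies in some $B_\alpha(3)$, and Lemma \ref{morrey} applies to $z_\alpha\circ f$. Together with the gradient bound near the two ends, this shows that the diameter is at most $Ca<r/2$. By continuity in $s$, the whole image has diameter $\le Ca$.

The gradient estimate is needed only for Theorem \ref{main0}(i). In the chart centred at $f(0,0)$, replace $J(z)$ by $J(\theta(z)z)$, where $\theta$ is a fixed cutoff with small support, equal to $1$ near $0$. This gives an $\omega_0$-tame structure of bounded geometry on $\bC^k$, for which $f$ is still holomorphic. In such a manifold, a holomorphic cylinder with small gradient satisfies
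\begin{align}
|df(s,t)|\le C\sqrt{E(f)}\,(e^{s-L}+e^{-L-s})\qquad(|s|\le L-1)
\end{align}
by \cite[Lemma 2.3]{swa}; compare \cite[Lemma 11.2]{fo}. This gives the estimate for $L\ge1$, and for $L<1$ it is trivial.\qed

\subsection{The induced metric (proof of Lemma \ref{induced})}

Here gradients, lengths and $L^p$ norms refer to $f^*g$, which is a conformal metric vanishing at finitely many points \cite[Lemma 2.4.1]{ms}. Let $\Omega\subset f^{-1}(B_\alpha(2))$ be a smoothly bounded compact domain. Applying \eqref{identity} and Stokes' theorem to $z_\alpha\circ f$ gives $\mu(\Omega)\le C\operatorname{length}(\partial\Omega)^2$. For smooth $\phi$ supported in $f^{-1}(B_\alpha(2))$, the coarea formula then gives
\begin{align}
\|\phi\|_2\le\int_0^\infty\mu(|\phi|>a)^{1/2}\,da\le C\|\nabla\phi\|_1.
\end{align}
By a partition of unity on $X$ and approximation, all Lipschitz functions satisfy
\begin{align}\label{sobolev}
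\|\phi\|_2\le C(\|\nabla\phi\|_1+\|\phi\|_1).
\end{align}

(i) Let $V(a)>0$ be the measure of the ball of radius $a$. Applying \eqref{sobolev} to functions of the distance gives $\sqrt V\le C(V'+V)$ almost everywhere. Thus $(\sqrt V)'\ge1/C$ for as long as $V$ is small, which proves (i).

(ii) We use Nash's argument \cite{nash}. Apply \eqref{sobolev} to $\phi^2$ and use $\|\phi\|_2^3\le\|\phi\|_1\|\phi\|_4^2$. This gives
\begin{align}
\|\phi\|_2^4\le C\|\phi\|_1^2\bigl(\|\nabla\phi\|_2^2+\|\phi\|_2^2\bigr).
\end{align}
The form in parentheses is equivalent to the squared $H^1$ norm of a smooth metric. It therefore defines a self-adjoint operator $P=\Delta+1$ on $L^2(\mu)$ with discrete spectrum. Since it is a Dirichlet form, $e^{-tP}$ contracts $L^1(\mu)$. Hence $y(t)=\|e^{-tP}\phi\|_2^2$ satisfies $y'\le-y^2/(C\|\phi\|_1^2)$, and so $y(t)\le C\|\phi\|_1^2/t$.

By duality, $\|e^{-tP}\|^2_{L^2\to L^\infty}\le C/t$. The squared Hilbert--Schmidt norm of $e^{-tP}$ is thus at most $C\mu(\Sigma)/t$. Taking $t=1/\Lambda$ shows that $\Delta$ has at most $C\Lambda E(f)$ eigenvalues $\le\Lambda$. Let $\Pi$ be the projection onto their eigenspaces.\qed

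\subsection{Difference of two maps (proof of Lemma \ref{diff})}

On $F^{-1}(B_\alpha(3))$, the function $w_\alpha=z_\alpha F-z_\alpha F'$ is a block of $w$. With $\Psi=\Phi\circ z_\alpha^{-1}$ we have
\begin{align}\label{blocks}
w=\Psi(z_\alpha F)-\Psi(z_\alpha F-w_\alpha),\qquad|dw|\le C|dw_\alpha|+C|w||dF|.
\end{align}
Subtract the approximate Cauchy--Riemann equations of $F$ and $F'$ in the chart. Using $|J-i|\le\frac1{20}$, $|J(F)-J(F')|\le C|w|$ and $|dF'|\le C(|dF|+|dw_\alpha|)$, we get for small $\delta$
\begin{align}\label{cr}
|(w_\alpha)_s+i(w_\alpha)_t|\le\tfrac1{10}|dw_\alpha|+C(|w|+\delta)|dF|.
\end{align}

(i) Let $\vartheta_\alpha$ be a cutoff equal to $1$ on $B_\alpha(1)$ and supported in $B_\alpha(2)$, and put $\xi=\psi\,\vartheta_\alpha(F)\,w_\alpha$. By \eqref{identity} and Stokes' theorem, $\|d\xi\|_{L^2}=\|\xi_s+i\xi_t\|_{L^2}$. Expanding both sides and using \eqref{cr} gives
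\begin{align*}
\tfrac9{10}\|\psi\,\vartheta_\alpha(F)\,dw_\alpha\|_{L^2}\le C\bigl\||\psi|(|w|+\delta)|dF|+|w||d\psi|\bigr\|_{L^2(F^{-1}(B_\alpha(2)))}.
\end{align*}
Square and sum over $\alpha$. The balls $B_\alpha(2)$ have bounded overlap, so \eqref{blocks} gives \eqref{cacc}.

(ii) Choose $\alpha$ with $F(Q^+)\subset B_\alpha(3)$, and put $\rho=\delta+\sup_{Q^+}|w|$. Consider
\begin{align}
W=(C_4\,\rho\,z_\alpha F,\ w_\alpha):Q^+\to\bC^{2k}.
\end{align}
For a large constant $C_4$, the last term of \eqref{cr} is at most $\frac1{10}|dW|$. The first block of $W$ contributes at most $\frac1{10}|dW|$ to $|W_s+iW_t|$. So Lemma \ref{morrey} applies to $W$. The first formula of \eqref{blocks} gives $\osc_Qw\le C\osc_QW$, and \eqref{osc} follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasiconformal maps}\label{appB}

We use the following classical facts \cite{ahlfors-qc,hubbard,de}. All their constants are absolute.
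\begin{enumerate}
\item[(Q1)] An $e^a$-quasiconformal self-map of $\bP^1$ fixing the cube roots of unity, or fixing $-1,0,\infty$, moves each point by a spherical distance $\le Ca$.
\item[(Q2)] The Bers embedding based at any point identifies Teichm\"uller space with a domain in a complex normed space. This domain lies between two balls about the base point whose radii have ratio $3$. By Royden's theorem, the Teichm\"uller distance is a fixed multiple of the Kobayashi distance. Hence the embedding is $C$-bi-Lipschitz on a Teichm\"uller ball of radius $1/C$.
\item[(Q3)] For small $a$, an $e^a$-quasiconformal map of hyperbolic surfaces is homotopic to an $e^{Ca}$-quasiconformal, $C$-bi-Lipschitz diffeomorphism, given by the Douady--Earle extension.
\item[(Q4)] Let $N$ be an annulus of modulus $M$. If $N$ is embedded in a hyperbolic surface and is homotopic to a closed geodesic, that geodesic has length $\le\pi/M$. If $N\subset\bP^1$, one complementary component has diameter $\le C/M$. If $N$ is the complement in the unit disc of a continuum containing $0$, that continuum lies in $\{|z|\le4e^{-2\pi M}\}$.
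\end{enumerate}

\begin{lemma}\label{cap}
Let $D,D'$ be conformal discs, and let $p\in E\subset D$ and $p'\in E'\subset D'$, with $E,E'$ compact and connected. Suppose $D\setminus E$ is an annulus of modulus $\ge1/(2\delta)$, with $\delta$ small. Let $h:D\setminus E\to D'\setminus E'$ be an $e^\delta$-quasiconformal homeomorphism preserving the outer end. Then there is an $e^{C\delta}$-quasiconformal homeomorphism $D\to D'$ which takes $p$ to $p'$ and agrees with $h$ near $\partial D$.
\end{lemma}

\begin{proof}
Take both discs to be the unit disc, with $p=p'=0$. Let $h_0$ be a quasiconformal self-map of the disc fixing $0$, with the Beltrami coefficient of $h$ on $D\setminus E$ and coefficient $0$ on $E$. Then $h_1=h\circ h_0^{-1}$ is conformal. By (Q4) and reflection, it gives a univalent map from $\{e^{-1/\delta}<|z|<e^{1/\delta}\}$ to $\bC^*$ which preserves the unit circle.

Its lift $G(\zeta)=\log h_1(e^\zeta)$ is univalent on $|\operatorname{Re}\zeta|<1/\delta$ and satisfies $G(\zeta+2\pi i)=G(\zeta)+2\pi i$. By Koebe's distortion theorem, $|G''/G'|\le C\delta$ for $|\operatorname{Re}\zeta|\le2$. Since $G'$ has mean $1$ over a period, $G(\zeta)-\zeta-G(0)$ is $O(\delta)$ in $C^1$ there. Cut off this error between $\operatorname{Re}\zeta=-1$ and $\operatorname{Re}\zeta=-2$. We obtain a proper local diffeomorphism of the disc, hence a diffeomorphism, of dilatation $\le e^{C\delta}$. It equals $h_1$ near the boundary and is a rotation near $0$. Compose it with $h_0$.
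\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $T$ be the set of all marked points in case (i), and any triple in case (ii). In both cases the stabilization $\Sigma_T$ with respect to $T$ is smooth and has systole $\ge\frac12$. So $\Sigma$ consists of $\Sigma_T$ and trees of spheres, each containing at most one point of $T$.

Call a part of a curve \emph{trivial} if it has arithmetic genus $0$ and contains at most one point of $T$. Every neck of $u$ separates $\Sigma$ and has a trivial side. This is clear if one of its buffers lies in a tree of spheres. If a buffer lies in $\Sigma_T$, then by (Q4) it surrounds a disc with at most one puncture. Since $2\gamma-2+|T|>0$, only one side is trivial.

The components of $\Sigma\setminus\bigcup B_i$ and the necks are thus the vertices and edges of a tree. Orient each edge away from its trivial side, and let $P$ be a sink. All branches at $P$ are trivial. The map $h$ preserves the tree, the genera of the components and the marked points. So all branches at $h(P)$ are trivial too. Consequently the irreducible component containing $h(P)$ is smooth and is the stabilization $\Sigma_T'$, just as $P$ lies in $\Sigma_T$.

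Cut each buffer in $P$ into two annuli of modulus $\ge1/(2\delta)$. The cutting circle bounds a disc $D_i\subset\Sigma_T$ on the side of the core, and this disc contains at most one puncture. The discs $D_i$ are disjoint, and there are corresponding discs $D_i'\subset\Sigma_T'$. Lemma \ref{cap} gives an $e^{C\delta}$-quasiconformal homeomorphism $\hat h:\Sigma_T\to\Sigma_T'$ which preserves the punctures, maps $D_i$ to $D_i'$, and equals $h$ outside these discs. This proves (i).

In case (ii), identify $\Sigma_T$ and $\Sigma_T'$ with $\bP^1$ by $\pi_T$ and $\pi_T'$. By (Q1), $\hat h$ moves points by at most $C\delta$. The outer half of the buffer separates $D_i$ from two cube roots of unity, so $\diam D_i\le C\delta$ by (Q4). For $(p,p')$ in the relation \eqref{relation}, either $\pi_T'(p')=\hat h(\pi_T(p))$, or $\pi_T(p)\in D_i$ and $\pi_T'(p')\in\hat h(D_i)$ for some $i$. In both cases $\dist(\pi_T(p),\pi_T'(p'))\le C\delta$. The relation does not depend on $T$, so (ii) follows.
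\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nets in the moduli space of curves}\label{appC}

We use the notation of \textsection\ref{families}. We assume $d>0$, since the case $d=0$ is trivial. By (Q2), a Teichm\"uller ball of small radius $a$ contains at most $(Ca/\delta)^{2d}$ points which are $\delta$-separated, for $\delta\le a$. The Teichm\"uller metric is geodesic, so iteration shows that a ball of any bounded radius is covered by $C^d$ small balls. Such a ball therefore contains at most
\begin{align}\label{packing}
(C/\delta)^{2d}
\end{align}
points which are $\delta$-separated.

\begin{lemma}\label{twist}
Let $S$ be a point of Teichm\"uller space with disjoint simple closed geodesics $\alpha_i$ of lengths $l_i\le\frac12$. Let $S'$ be obtained from it by $n_i$ Dehn twists about each $\alpha_i$, where $|n_i|l_i\le2$. Then $\max_i|n_i|l_i/C\le\dist(S,S')\le C$.
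\end{lemma}

\begin{proof}
The collar of $\alpha_i$ has modulus comparable to $1/l_i$, so shearing the collars gives the upper bound.

For the lower bound, lift to the upper half-plane so that $\alpha_i$ lifts to the imaginary axis. One lift of the shear is the identity on the component of the lifted complement of the collars which is adjacent to the axis on the left. It is $z\mapsto e^{\pm n_il_i}z$ on the adjacent component on the right. These components have ideal points on the negative and positive half-lines respectively, and they are invariant under $z\mapsto e^{l_i}z$. After scaling, the boundary map therefore fixes $-1,0,\infty$ and sends some $y\in[1,e^{l_i}]$ to $e^{\pm n_il_i}y$. Every homotopic quasiconformal map has a lift with the same boundary values. Reflect it in the real line and apply (Q1).
\end{proof}

\subsection{Upper bound (proof of Lemma \ref{curves-upper})}

\step1{Models}
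Let $S\in\cM$, and let $S_0$ be the complement of $\{\varrho<1\}$. Its boundary curves have length $1$ and curvature $\le1$. Their mutual distances, and the injectivity radius near $S_0$, are bounded below. Fix a large absolute integer $M$. Place $M$ equally spaced points on each boundary curve, and extend them to a maximal $(0.9/M)$-separated subset of the $\frac1{10}$-neighborhood of $S_0$.

The chord between two consecutive boundary points is an edge of the Delaunay decomposition. Indeed, every point of the disc having the chord as a diameter is closer than $0.9/M$ to one of its endpoints. These chords bound a polygonal approximation of $S_0$. Its Delaunay cells are inscribed in circles of radius $\le0.9/M$, and their vertices are $(0.9/M)$-separated. Adding diagonals, we obtain at most $C\chi$ triangles with sides comparable to $1/M$ and angles bounded below. Each maps $C$-quasiconformally to a unit equilateral triangle, linearly on its sides.

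In flat coordinates on a collar or a cusp, the chords form a graph of small height and slope over the boundary circle. So the rest of a collar maps $C$-quasiconformally, and linearly on the chords, to a flat cylinder of circumference $M$ and height $2^j$. Here $j\ge1$ is defined by $2^{-j}\le l<2^{1-j}$, where $l$ is the length of the geodesic. A shear of less than one turn aligns the vertices at the two ends. In the same way, the rest of a cusp maps to a cone of $M$ equilateral triangles, punctured at its apex.

Thus $S$ is $C$-quasiconformal to a \emph{model}, determined by the integers $j_i$ and a \emph{type}. A type is a closed oriented surface of genus $\gamma$ glued from at most $C\chi$ triangles, with $\ell$ numbered and $m$ unnumbered distinguished vertices, and a set of disjoint edge cycles along which the cylinders are inserted.

\step2{Counting types}
A surface glued from $n$ triangles is obtained from a triangulated $(n+2)$-gon by pairing its sides. There are at most $4^n$ triangulations of this polygon. The number $a_\gamma(n)$ of pairings of the sides of a $2n$-gon which give genus $\gamma$ satisfies the Harer--Zagier recursion \cite{hz}
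\begin{align*}
(n+1)a_\gamma(n)=(4n-2)a_\gamma(n-1)+(2n-1)(n-1)(2n-3)a_{\gamma-1}(n-2).
\end{align*}
By induction, $a_\gamma(n)\le5^nn^{2\gamma}$. The numbered vertices can be chosen in at most $(C\chi)^\ell$ ways, and the remaining data in at most $C^\chi$ ways. Since $\chi^n\le n!\,e^\chi$ for all $n$, the number of types is at most $C^\chi(2\gamma+\ell)!$.

\step3{Curves with a given model}
Fix a model. Let $\mathcal N\subset\cM$ be a $\delta$-separated set of curves with this model and with systole $\ge\delta^2$. Then $2^{j_i}\le2\delta^{-2}$. Lift $\mathcal N$ to a ball of bounded radius about the model in Teichm\"uller space.

Put $k_i=\lceil C_5\delta2^{j_i}\rceil$. Apply to each lift all products of $n_i$ twists about the cylinders, with $n_i\in k_i\bZ\cap[0,2^{j_i}]$. For a large constant $C_5$, Lemma \ref{twist} shows that the images of one lift are $\delta$-separated and stay in a ball of bounded radius. Images of different lifts are $\delta$-separated because $\mathcal N$ is. The number of choices for $n_i$ is at least
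\begin{align}
2^{j_i}/k_i\ge\tfrac12\min\{2^{j_i},(C_5\delta)^{-1}\}\ge2^{j_i/2}/C.
\end{align}
Comparing with \eqref{packing} gives $|\mathcal N|\le(C/\delta)^{2d}\prod_iC2^{-j_i/2}$. There are at most $d$ cylinders, so the sum of this bound over all $(j_i)$ is at most $(C/\delta)^{2d}$. Take each $\mathcal N$ to be maximal and sum over the types.\qed

\subsection{Lower bound (proof of Lemma \ref{curves-lower})}

Let $V_{\gamma,\ell}$ be the Weil--Petersson volume of $\cM$. We have $V_{\gamma,0}\ge C^{-\gamma}(2\gamma)!$ for $\gamma\ge2$ \cite{st}, and $V_{\gamma,\ell+1}\ge C^{-1}(2\gamma-2+\ell)V_{\gamma,\ell}$ whenever $2\gamma-2+\ell>0$ \cite[Lemma 3.2]{mir13}. Hence
\begin{align}
V_{\gamma,\ell}\ge C^{-\chi}(2\gamma+\ell)!.
\end{align}

For $0<x\le1$, let $P(x)$ be the volume of the locus of systole $>x$. Primitive closed geodesics of length $\le1$ are simple and disjoint. So the indicator function of this locus is the sum of $(-1)^n$ over all multicurves with $n\ge0$ components, each of length $\le x$. By Mirzakhani's integration formula \cite{mir07}, each of the finitely many mapping class group orbits of multicurves contributes a constant multiple of
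\begin{align}
\int_{[0,x]^n}V(l_1,\ldots,l_n)\,l_1\cdots l_n\,dl_1\cdots dl_n
\end{align}
to $P(x)$. Here $V$ is the volume of the moduli space of the cut surface, which is a polynomial of degree $\le2d-2n$.

Thus $P$ is a polynomial of degree $\le2d$ with $P(0)=V_{\gamma,\ell}$, and it is non-negative and non-increasing on $[0,1]$. Chebyshev's extremal inequality for polynomials gives
\begin{align}
V_{\gamma,\ell}=P(0)\le6^{2d}\max_{[1/2,1]}|P|=6^{2d}P(\tfrac12).
\end{align}

Finally, we bound the volume of a Teichm\"uller $\delta$-ball. The Weil--Petersson norm is at most $C\sqrt\chi$ times the Teichm\"uller norm, by the Cauchy--Schwarz inequality. By (Q2), the $\delta$-ball is covered by $(C\delta/a)^{2d}$ Teichm\"uller balls of radius $a$. As $a\to0$, each of these has volume at most $(1+o(1))\pi^d(C\sqrt\chi\,a)^{2d}/d!$. Since $\chi^d/d!\le e^\chi$, the $\delta$-ball has volume at most $C^\chi\delta^{2d}$. A maximal $\delta$-separated subset of the locus of systole $\ge\frac12$ therefore has at least $C^{-\chi}\delta^{-2d}P(\frac12)$ elements, which proves the lemma.\qed

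%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
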